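\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\renewcommand\d{\,\mathrm{d}}
\newcommand\ve{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Scal}{Scal}

\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{A two-term Weyl law for Liouville tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$ be a generic Liouville metric on a torus of dimension $n\geq 7$.
We show that the remainder in Weyl's law has exact order $\lambda^{n-2}$,
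with an asymptotic constant given by the total scalar curvature of $g$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$, and let
$N(\lambda)$ be the number of eigenvalues of $-\Delta_g$ not exceeding
$\lambda^2$. Write
$$
N(\lambda)=c_n\vol(M)\lambda^n+R(\lambda),\qquad
c_n:=\frac{1}{(4\pi)^{n/2}\Gamma(\frac n2+1)}.
$$
The classical bound $R(\lambda)=O(\lambda^{n-1})$, for which see H\"ormander
\cite{hor}, is attained by round spheres. Duistermaat and Guillemin \cite{dg}
improved it to $o(\lambda^{n-1})$ when the closed geodesics have measure zero.
B\'erard \cite{ber} and Canzani and Galkowski \cite{cg} save a logarithm under
further dynamical hypotheses. The true order of $R(\lambda)$ is known in very
few cases, even when the geodesic flow is completely integrable. Our aim is to
determine it for Liouville tori of large dimension.

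The model case is that of a flat torus, where $N(\lambda)$ counts lattice
points in an ellipsoid. Following work of Bentkus and G\"otze \cite{bg},
G\"otze \cite{go} proved that $R(\lambda)=O(\lambda^{n-2})$ for every flat
torus with $n\geq5$, and that $R(\lambda)=o(\lambda^{n-2})$ for the irrational
ones. Results in the presence of curvature are usually weaker. Colin de
Verdi\`ere \cite{cdv} reduces a class of integrable systems to a lattice point
problem, which leads to the exponent $n-2+\frac{2}{n+1}$ under non-degeneracy
conditions. Guo's refinement \cite{guo} of the lattice point estimate for convex
bodies still exceeds $n-2$ by about $1/n$. Iosevich and Wyman \cite{iw} obtain
the exponent $n-2+\frac{2}{k+1}$ for a product of $k$ spheres, and Huang, Sogge
and Taylor \cite{hst} transfer improved remainders from a factor to a product.

Put $\TT=\RR/2\pi\ZZ$. A \emph{Liouville metric} on $\TT^n$ is one of the shape
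\begin{equation}\label{eq:g}
g=U(x)(\mathrm{d}x_1^2+\cdots+\mathrm{d}x_n^2),\qquad
U(x)=U_1(x_1)+\cdots+U_n(x_n)>0,
\end{equation}
with $U_j\in C^\infty(\TT)$. These are the classical curved tori with integrable
geodesic flow. For $n=2$ their spectra were studied by Kosygin, Minasov and
Sinai \cite{kms} and by Bleher, Kosygin and Sinai \cite{bks}, and Lapointe
\cite{lap} obtained a power saving in $R(\lambda)$ for a large class of them.
We know of no comparable result for $n\geq3$, where there is an additional
difficulty. The geodesic flow still separates, but in general the Laplacian
does not.

We need a condition on the functions $U_j$. Let $V$ be a Morse function on
$\TT$, and let $\mu_-<\mu_+$ be consecutive critical values. For
$\mu\in(\mu_-,\mu_+)$ the set $\{V<\mu\}$ is a finite union of arcs, which vary
smoothly with $\mu$. We call these \emph{wells}, and attach to each one the
action
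\begin{equation}\label{eq:A}
A(\mu):=\frac1\pi\int_{\text{well}}\sqrt{\mu-V(x)}\d x.
\end{equation}
An endpoint $\mu_*\in\{\mu_-,\mu_+\}$ is \emph{singular} for the well if the
limit of the closed arcs, as $\mu\to\mu_*$, contains a local maximum of $V$ at
which $V=\mu_*$. The action extends smoothly to any other endpoint. We say that
$V$ is \emph{non-degenerate} if, for every well, $A''$ and $A'''$ have no common
zero in $(\mu_-,\mu_+)$ or at a non-singular endpoint. Since $2\pi A'$ is the
period of oscillation for the Hamiltonian $\xi^2+V(x)$, this just says that the
period has no degenerate critical point as a function of the energy.

We call the metric \eqref{eq:g} non-degenerate if $-U_1,\ldots,-U_n$ are. By
Lemma \ref{lem:generic} this holds on an open dense set of Liouville metrics. It
also holds for
$$
U(x)=a+b_1\cos x_1+\cdots+b_n\cos x_n,
$$
whenever $b_1\cdots b_n\neq0$ and $a>\sum|b_j|$. We can now state our principal
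theorem.

\begin{theorem}\label{main}
Let $g$ be a non-degenerate Liouville metric on $\TT^n$, with $n\geq7$. Then
$$
N(\lambda)=c_n\vol(\TT^n,g)\,\lambda^n
+\frac{nc_n}{12}\Big(\int_{\TT^n}\Scal_g\d\!\vol_g\Big)\lambda^{n-2}
+o(\lambda^{n-2}).
$$
\end{theorem}

With $\varphi:=U^{(n-2)/4}$, the formula for a conformal change of metric gives
$$
\int_{\TT^n}\Scal_g\d\!\vol_g=\frac{4(n-1)}{n-2}\int_{\TT^n}|\nabla\varphi|^2\d x>0.
$$
Thus $R(\lambda)$ has exact order $\lambda^{n-2}$. No Diophantine condition
appears in the theorem, although the formula is false for rational flat tori.
Taking differences, we obtain the following analogue of the results in
\cite{bg,go} on gaps between values of irrational quadratic forms.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, for each fixed $s>0$ the number of
eigenvalues of $-\Delta_g$ in $(\lambda^2,\lambda^2+s]$ is asymptotic to
$\frac n2c_n\vol(\TT^n,g)s\lambda^{n-2}$. In particular the gaps between
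consecutive eigenvalues tend to zero.
\end{cor}

Without any condition on the $U_j$ we can still save a power of $\lambda$.

\begin{theorem}\label{t:all}
For every Liouville metric on $\TT^n$, with $n\geq3$, we have
$R(\lambda)=O(\lambda^{n-4/3}\log\lambda)$.
\end{theorem}

On the other hand, some condition is needed in Theorem \ref{main}, however large
the dimension.

\begin{theorem}\label{t:omega}
For each $n\geq3$ there is a Liouville metric on $\TT^n$ such that
$\limsup_{\lambda\to\infty}|R(\lambda)|/\lambda^{n-3/2}>0$.
\end{theorem}

The proof of Theorem \ref{main} treats the eigenvalue condition as a Diophantine
inequality in separated variables, following the method of Davenport and
Heilbronn \cite{dh}. The trace of the Schr\"odinger group of the separable part
of the problem is a product of $n$ exponential sums over one-dimensional
spectra. We bound this product by H\"older's inequality, using mean values for
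most factors and a pointwise estimate for one. The positivity of $U$ allows us
to arrange that one factor involves only energies above the maximum of its
potential, and for such energies the pointwise estimate holds for every
non-constant potential.

The one-dimensional spectra are described in \S\ref{s:one}, and the pointwise
estimates are proved in \S\ref{s:sums}. In \S\ref{s:mean} we bound the moment of
order $13/2$, with no logarithmic loss and with arbitrary bounded coefficients,
by the large values method of Hal\'asz, Montgomery and Huxley. Both features are
needed in \S\ref{s:main}, where we sum the Dyson series for the non-separable
part. Our moment argument requires an exponent greater than $6$, and we do not
know whether Theorem \ref{main} holds for any $n\leq6$. Theorems \ref{t:all} and
\ref{t:omega} are proved in \S\ref{s:deg}.

\begin{notat}
We write $h=1/\lambda$, and assume that $h$ is sufficiently small. Eigenvalues
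are counted with multiplicity and numbered from $1$ in increasing order. We use
$X\ll Y$ and $X=O(Y)$ interchangeably, and $X\asymp Y$ means $X\ll Y\ll X$.
Implied constants may depend on the potentials and on any cut-off function or
parameter that has been fixed, unless we say otherwise.
\end{notat}

\section{Eigenvalues in one dimension}\label{s:one}

In \S\S\ref{s:one}--\ref{s:mean} we fix a real function $V\in C^\infty(\TT)$ and
study
$$
P:=-h^2\partial_x^2+V
$$
on $L^2(\TT)$. All energies $\mu$ lie in a fixed bounded set, which contains
$O(1/h)$ eigenvalues. Besides the actions \eqref{eq:A} we need the
\emph{rotating action}
$$
A(\mu):=\frac1{2\pi}\int_\TT\sqrt{\mu-V(x)}\d x\qquad(\mu>\max V).
$$
Every action has positive derivative. Its inverse function $E$ satisfies
$$
E'=\frac1{A'},\qquad E''=-\frac{A''}{A'^3},\qquad
E'''=\frac{3A''^2-A'A'''}{A'^5}.
$$
For the rotating action let $m_j$ be the mean value of $(\mu-V)^{-j/2}$. Then
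$A'=m_1/2$, $A''=-m_3/4$ and $3A''^2-A'A'''=\frac3{16}(m_3^2-m_1m_5)$. Hence, by
Cauchy's inequality, in the rotating case we have
\begin{equation}\label{eq:curv}
E''>0\quad\text{always},\qquad E'''<0\quad\text{if $V$ is not constant}.
\end{equation}

Suppose that $V$ is a Morse function. The behaviour of the actions near critical
values is classical, and is read off from the coordinates given by the Morse
lemma. If a well shrinks to a local minimum, then $A$ extends smoothly, with
$A'>0$. At a singular endpoint $\mu_*$, and at $\mu_*=\max V$ for the rotating
action, we have
\begin{equation}\label{eq:log}
A(\mu)=a(\mu)+b(\mu)(\mu-\mu_*)\log|\mu-\mu_*|,
\end{equation}
with $a,b$ smooth. Each local maximum involved contributes negatively to
$b(\mu_*)$, so that $b(\mu_*)<0$. In particular $A'\gg1$ for every action.

\begin{lemma}\label{lem:generic}
The non-degenerate functions include an open dense subset of $C^\infty(\TT)$,
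and all functions $a+b\cos x$ with $b\neq0$.
\end{lemma}

\begin{proof}
For $a+b\cos x$ the period is a complete elliptic integral of the first kind.
It is a power series in $\mu-\min V$ with positive coefficients, and so $A''>0$.

The Morse functions with distinct critical values form an open dense set. On
this set the wells persist under small perturbations, and the actions vary
continuously with all their derivatives, as do $a$ and $b$ in \eqref{eq:log}.
Since $A''$ has no zero near a singular endpoint, non-degeneracy is an open
condition here.

To prove density, let $V$ be in this set and let $t\in\RR^2$ be small. Express
$V$ in a new coordinate on $\TT$ whose differential is a constant multiple of
$(1+t_0+t_1V)\d x$. We obtain a nearby function with the same critical values,
whose actions are constant multiples of
$$
A_t(\mu)=\frac1\pi\int_{\text{well}}(1+t_0+t_1V)\sqrt{\mu-V}\d x.
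$$
Let $\mu_0$ be an interior point or a non-singular endpoint. The derivative of
$A_t(\mu)$ in the direction $(t_0,t_1)=(\mu_0,-1)$ is
$$
\frac1\pi\int_{\text{well}}(\mu-V)^{3/2}\d x-(\mu-\mu_0)A(\mu),
$$
and this has second derivative $-A'(\mu_0)/2\neq0$ at $\mu=\mu_0$. By Sard's
theorem, for almost all $t$ each $A_t''$ has only simple zeros and is non-zero at
the non-singular endpoints.
\end{proof}

Let $\nu(\mu)$ be the number of eigenvalues of $P$ not exceeding $\mu$. It is the
largest dimension of a space on which the form
$$
q(u):=\int\big(h^2|u'|^2+(V-\mu)|u|^2\big)\d x
$$
is non-positive. We will use Liouville's transformation, in the manner of Olver
\cite{olver}. If $y=y(x)$ is smooth with $y'>0$, and $u=y'^{-1/2}v(y)$ is
periodic or compactly supported, then integration by parts gives
\begin{equation}\label{eq:liou}
q(u)=\int\Big(h^2|v'|^2+\Big(\frac{V-\mu}{y'^2}+h^2r\Big)|v|^2\Big)\d y,\qquad
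r:=\frac1{2y'^2}\Big(\Big(\frac{y''}{y'}\Big)'-\frac12\Big(\frac{y''}{y'}\Big)^2\Big).
\end{equation}

We first consider energies above $\max V$, with $V$ arbitrary. Extend the inverse
$E$ of the rotating action to an even function, and set
$$
\theta(x,\eta):=\frac{\eta}{|\eta|}\int_0^x\sqrt{E(\eta)-V},\qquad
u_m(x):=\beta(x,hm)e^{i\theta(x,hm)/h}.
$$
Here $\beta(\cdot,\eta)$ is the positive multiple of $(E(\eta)-V)^{-1/4}$ with
norm $1$ in $L^2(\TT)$. As $\theta(2\pi,\eta)=2\pi\eta$, the function $u_m$ is
periodic for $m\in\ZZ$.

\begin{lemma}\label{lem:rot}
Let $J\subset(\max V,\infty)$ be a compact interval. There is a function
$A_h(\mu)$, smooth in $(\mu,h^2)$ and with $A_0=A$, for which the following
holds. Let $E_h$ be the even extension of its inverse, and put $\mu_m:=E_h(hm)$.
If $m>0$ and $\mu_m\in J$, then the eigenvalues numbered $2m$ and $2m+1$ are both
$\mu_m+O(h^4)$. The span of their eigenfunctions has an orthonormal basis
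$\psi_m,\psi_{-m}$ with $\|\psi_{\pm m}-u_{\pm m}\|_2\ll h$.
\end{lemma}

\begin{proof}
We work on a slightly larger interval. Apply \eqref{eq:liou} with
$y'=\sqrt{\mu-V}$, so that the new potential is $-(1-h^2r)$. Apply it again, with
a variable whose derivative with respect to $y$ is $\sqrt{1-h^2r}$. The potential
becomes $-1+O(h^4)$, on a circle of length
$$
2\pi A_h(\mu):=\int_\TT\sqrt{(\mu-V)(1-h^2r)}\d x.
$$
Thus $\nu(\mu)$ lies between two numbers of the form
$1+2\lfloor(A_h(\mu)+O(h^4))/h\rfloor$, which proves the first claim.

The remaining eigenvalues are at distance $\gg h$ from $\mu_m$, and direct
calculation gives $(P-E(hm))u_{\pm m}=O(h^2)$. Hence $u_{\pm m}$ lie within
$O(h)$ of the span in question. Finally $\langle u_m,u_{-m}\rangle\ll h$ by
partial integration, and we may orthonormalise the projections.
\end{proof}

For the rest of the spectrum we need less precision, but we need it uniformly
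near the critical values. Let $V$ be a Morse function. Call $f$ a \emph{model
value} if $A(f)\in h(\ZZ+\frac12)$ for the action of a well, or if
$A(f)\in h\ZZ$ for the rotating action. We count $f$ once for each such well, and
twice in the rotating case. Let $\delta(\mu)$ be the minimum of $1$ and the
distance from $\mu$ to the critical values.

\begin{lemma}\label{lem:bs}
Let $V$ be a Morse function and fix $\mu_0$. There is an injection from the model
values $f\leq\mu_0+1$ with $\delta(f)\geq h^{1/3}$ to the eigenvalues of $P$,
which moves $f$ by $O(h^2\delta(f)^{-3})$. Its image contains all but
$O(h^{-2/3}\log(1/h))$ of the eigenvalues up to $\mu_0$.
\end{lemma}

\begin{proof}
Let $\nu^*(\mu)$ be the sum of $\lfloor A(\mu)/h+\frac12\rfloor$ over the wells if
$\mu<\max V$, and let it be $1+2\lfloor A(\mu)/h\rfloor$ if $\mu>\max V$. Write
$\delta=\delta(\mu)$ and $\ve=h^2\delta^{-3}$. We claim that
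\begin{equation}\label{eq:sand}
\nu^*(\mu-C\ve)\leq\nu(\mu)\leq\nu^*(\mu+C\ve)\qquad(\delta\geq h^{1/3}/2),
\end{equation}
for a constant $C$. Note that $\ve\ll h$ in this range.

This implies the lemma. Indeed, we send the model value at which $\nu^*$ reaches
$k$ to the $k$th eigenvalue. We have
$h\nu^*(\mu)=\pi^{-1}\int_\TT(\mu-V)_+^{1/2}\d x+O(h)$. By \eqref{eq:log}, the
increase of $\nu^*$ across the $h^{1/3}$-neighbourhood of a critical value is
therefore positive and $O(h^{-2/3}\log(1/h))$.

If $\mu>\max V$ we take $y'=\sqrt{\mu-V}$ in \eqref{eq:liou}. Then
$r\ll\delta^{-3}$, and \eqref{eq:sand} follows because $A'\gg1$. The case
$\mu<\min V$ is trivial.

Otherwise let $(x_-,x_+)$ be a well, with action $A=A(\mu)$, and put
$\sigma_\pm=|V'(x_\pm)|$. Since $V$ is a Morse function we have
$\sigma_\pm\gg\delta^{1/2}$. For a small constant $c>0$ we have
$|V'|\asymp\sigma_\pm$ when $|x-x_\pm|\leq c\sigma_\pm$, and so the enlarged wells
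$I=[x_--c\sigma_-,x_++c\sigma_+]$ are disjoint arcs. Define the smooth increasing
function $y$ on $I$ by
$$
4A^2y'^2(y^2-1)=V-\mu,\qquad y(x_\pm)=\pm1.
$$
The two boundary conditions are consistent, by \eqref{eq:A}. We will show that
\begin{equation}\label{eq:ybounds}
|r|+\frac1{\delta y'^2}\ll\frac{A}{\delta^3}\ \text{ on $I$},\qquad
y(I)\supset[-1-\gamma,1+\gamma]\ \text{ with }\ \frac1{\gamma^2}\ll\frac A{\delta^3}.
\end{equation}

If $A$ is less than a small constant, the well is a small neighbourhood of a
local minimum $x_0$, and $A\asymp\eta:=\mu-V(x_0)\geq\delta$. In terms of
$t=(x-x_0)/\sqrt\eta$, the function $(V-\mu)/\eta$ is smooth in $(t,\sqrt\eta)$
up to $\eta=0$ and has two simple zeros. Hence $y$ is smooth in $(t,\sqrt\eta)$,
with $\partial y/\partial t\asymp1$. This gives $r\ll1$, $y'^2\asymp1/\eta$ and
$\gamma\gg1$, which suffices.

Now let $A\gg1$. Near $x_-$ put $\sigma=\sigma_-$ and $t=(x-x_-)/\sigma$. For
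$|t|\leq c$ the function $(\mu-V)/\sigma^2$ has bounded derivatives in $t$, it
vanishes at $t=0$, and its first derivative is $\asymp1$. The smooth solution of
$\zeta\zeta'^2=\mu-V$ vanishing at $x_-$ is therefore $\zeta=\sigma^{4/3}z(t)$,
where $z$ has bounded derivatives and $z'\asymp1$. Moreover
$y=\Phi((2A)^{-2/3}\zeta)$ for a fixed local diffeomorphism $\Phi$ with
$\Phi(0)=-1$. Thus
$$
y'\asymp\sigma^{1/3},\qquad r\ll\sigma^{-8/3}\ll\delta^{-4/3},
$$
and $|y+1|\gg\delta^{2/3}$ at $t=\pm c$. The same analysis applies near $x_+$. In
the rest of the well we have $1-y^2\gg\delta$. We also have $\mu-V\gg\delta$,
since the minimum of $\mu-V$ is taken at an endpoint or at a critical point.
Hence $y'^2\gg\delta$ there. Differentiating the identity
$$
\frac{y''}{y'}=\frac{V'}{2(V-\mu)}+\frac{yy'}{1-y^2},
$$
we find that $r\ll\delta^{-2}(1+y'^{-2})\ll\delta^{-3}$. This proves
\eqref{eq:ybounds}.

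By \eqref{eq:liou}, on functions supported in $I$ the form $q$ agrees to within
$O(A\ve)\|v\|_2^2$ with that of the oscillator
$$
\mathcal{O}:=-h^2\partial_y^2+4A^2(y^2-1).
$$
On $\RR$ this has eigenvalues $4A(h(m+\frac12)-A)$ for $m\geq0$.

For the upper bound, choose $\vartheta_0^2+\sum_I\vartheta_I^2=1$, with
derivatives $O(\delta^{-1/2})$. Here $\vartheta_I$ is supported in $I$ and equals
$1$ on $[x_--c\sigma_-/2,x_++c\sigma_+/2]$. The usual localisation formula gives
$$
q(u)\geq\sum_{\vartheta}\big(q(\vartheta u)-O(h^2/\delta)\|\vartheta u\|_2^2\big).
$$
The term with $\vartheta_0$ is positive definite in $\vartheta_0u$, since
$V-\mu\gg\delta$ on its support. By \eqref{eq:ybounds}, $\nu(\mu)$ is therefore at
most the sum over the wells of the number of eigenvalues of $\mathcal{O}$ up to
$C'A\ve$, for some constant $C'$.

For the lower bound, apply the same formula to $\mathcal{O}$ on $\RR$, with one
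function supported in $y(I)$ and one in $|y|\geq1$. The error is
$O(h^2/\gamma^2)=O(A\ve)$. So if $C'$ is large, the number of eigenvalues of
$\mathcal{O}$ up to $-2C'A\ve$ is at most the number of Dirichlet eigenvalues on
$y(I)$ up to $-C'A\ve$. The corresponding Dirichlet eigenfunctions yield a space
of functions supported in $I$ on which $q\leq0$. Summing over the wells, and
using $A'\gg1$ again, we obtain \eqref{eq:sand}.
\end{proof}

\section{Spectral exponential sums}\label{s:sums}

Fix a non-negative $\chi\in C_c^\infty(\RR)$. For a bounded operator $B$ on
$L^2(\TT)$ and $T\in\RR$, define
$$
S(T;B):=h\Tr\big(\chi(P)Be^{iTP}\big),\qquad S(T):=S(T;1).
$$
Trivially $S(T;B)\ll\|B\|$. We identify a function $w$ with the corresponding
multiplication operator, and we write
$$
w(\alpha):=e^{i\alpha P/h^2}\,w\,e^{-i\alpha P/h^2}\qquad(\alpha\in\RR).
$$

We begin with two standard results. The first is the semiclassical trace
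expansion (see \cite[Chapters 8 and 9]{ds} or \cite[\S14.3]{zw}), applied to the
function $\chi(\mu)e^{iT\mu}$. The remainder in that expansion is controlled by
finitely many derivatives of the function.

\begin{lemma}\label{lem:trace}
There are a constant $C$ and functions $z_0,z_1,z_2\ll(1+|T|)^C$ such that
$$
S(T)=z_0(T)+hz_1(T)+h^2z_2(T)+O\big(h^3(1+|T|)^C\big).
$$
For fixed $T$ and $w\in C^\infty(\TT)$, the sum $S(T;w)$ has a limit as $h\to0$.
\end{lemma}

The second collects the derivative tests of Kusmin--Landau and van der Corput
(see \cite[Theorems 2.1 and 2.2]{gk} and \cite[Theorem 5.11]{tit}).

\begin{lemma}\label{lem:vdc}
Let $\phi$ be smooth and real on an interval of length at most $X$, where
$X\geq1$. Then the sum of $e^{i\phi(m)}$ over the integers in the interval is
$$
\ll\begin{cases}
\Lambda^{-1},&\text{if $\phi'$ is monotonic and $\Lambda\leq|\phi'|\leq1$,}\\
X\Lambda^{1/2}+\Lambda^{-1/2},&\text{if $|\phi''|\asymp\Lambda$,}\\
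X\Lambda^{1/6}+X^{1/2}\Lambda^{-1/6},&\text{if $|\phi'''|\asymp\Lambda$.}
\end{cases}
$$
\end{lemma}

When $\chi$ is supported in $(\max V,\infty)$ we set
$$
S^*(T):=2\int\chi(\mu)A_h'(\mu)e^{iT\mu}\d\mu.
$$
This is a Schwartz function of $T$, depending smoothly on $h^2$. The next result
contains the pointwise estimates that we will apply in \S\ref{s:main}.

\begin{lemma}\label{lem:point}
Let $\chi$ be supported in $(\max V,\infty)$, and let $c>0$ be sufficiently
small. Fix $L\geq1$ and suppose that $|T|\leq Lh^{-2}$.
\begin{enumerate}
\item[(i)] We have $S(T)=S^*(T)+O((1+|T|)h^4)$ if $|T|\leq c/h$, and
$S(T)\ll h|T|^{1/2}$ otherwise.
\item[(ii)] If $V$ is not constant and $w\in C^\infty(\TT)$ is fixed, then
$$S(T;w)\ll(1+|T|)^{-1}+h^{1/6}.$$
\item[(iii)] If $V$ is not constant and $B=w_1(\alpha_1)\cdots w_k(\alpha_k)$, with
fixed $w_i\in C^\infty(\TT)$ and $\alpha_i\in\RR$, then $S(T;B)\to0$ as $h\to0$,
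uniformly for $|T|\geq h^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:rot}, with the support of $\chi$ in the interior of $J$. For
$\|B\|\ll1$ it gives
\begin{equation}\label{eq:SB}
S(T;B)=h\sum_m\chi(\mu_m)\langle B\psi_m,\psi_m\rangle e^{iTE_h(hm)}
+O\big((1+|T|)h^4\big).
\end{equation}
If $B=1$ and $|T|\leq c/h$ we use Poisson summation. The zero frequency
contributes $S^*(T)$. The others contribute $O(h^4)$ by repeated partial
integration, provided that $c|E_h'|\leq1$.

In general, the $j$th derivative of the phase with respect to $m$ is
$\asymp|T|h^j$ in absolute value. By \eqref{eq:curv} this holds for $j=1,2$, and
also for $j=3$ if $V$ is not constant. Treating the two signs of $m$ separately,
the three parts of Lemma \ref{lem:vdc} bound $h$ times any partial sum of
$e^{iTE_h(hm)}$ by
\begin{equation}\label{eq:three}
|T|^{-1},\qquad h|T|^{1/2}+|T|^{-1/2},\qquad h^{1/2}|T|^{1/6}+|T|^{-1/6},
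\end{equation}
the first of these requiring $|T|\leq c/h$. Smooth functions of $hm$ may be
inserted by partial summation. The second bound completes the proof of (i). For
(ii) we note that
$\langle w\psi_m,\psi_m\rangle=\int w(x)\beta(x,hm)^2\d x+O(h)$. We then use the
three bounds in turn, in the ranges separated by $c/h$ and $h^{-3/2}$.

It remains to prove (iii). The function $\omega(x,\eta):=\partial_\eta\theta(x,\eta)$
is a diffeomorphism of $\TT$ in the variable $x$. So any smooth $w$ has an
expansion
$$
w(x)=\sum_{l\in\ZZ}\hat w_l(\eta)e^{il\omega(x,\eta)},
$$
whose coefficients are smooth in $\eta$ and uniformly rapidly decreasing in $l$.
Taylor's theorem gives
\begin{align*}
u_{m+l}&=e^{il\omega(x,hm)}u_m+O_l(h),\\
h^{-2}(\mu_{m+l}-\mu_m)&=h^{-1}lE'(hm)+\tfrac12l^2E''(hm)+O_l(h).
\end{align*}
Hence, for any $l_0\geq1$, we have
$$
w(\alpha)\psi_m=\sum_{|l|\leq l_0}\hat w_l(hm)e^{i\alpha(\mu_{m+l}-\mu_m)/h^2}\psi_{m+l}
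+O(1/l_0)+O_{l_0}(h)
$$
in $L^2(\TT)$. The sum of the moduli of the coefficients is bounded independently
of $l_0$. Applying this $k$ times, we obtain
$$
\langle B\psi_m,\psi_m\rangle=\sum_jg_j(hm)e^{i\tau_jE'(hm)/h}+O(1/l_0)+O_{l_0}(h).
$$
The sum is finite, and the smooth functions $g_j$ and real numbers $\tau_j$ are
independent of $h$. The additional phases have third derivative $O_{l_0}(h^2)$,
which is $o(|T|h^3)$ when $|T|\geq h^{-3/2}$. The third bound in \eqref{eq:three}
therefore still applies, and $S(T;B)=O(1/l_0)+O_{l_0}(h^{1/6})$. Since $l_0$ is
arbitrary, this proves (iii).
\end{proof}

\section{Mean values}\label{s:mean}

We now drop the restriction on the support of $\chi$. Our first estimate holds
for every $V$, and is needed only for Theorem \ref{t:all}.

\begin{lemma}\label{lem:square}
For $Y\gg1/h$ we have $\int_{-Y}^Y|S(T)|^2\d T\ll hY\log(1/h)$.
\end{lemma}

\begin{proof}
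We use the short-time semiclassical dispersive estimate, which follows from the
standard parametrix and stationary phase (see \cite[\S4]{ktz} or
\cite[Chapter 10]{zw}). It states that there is a $t_0>0$ such that the kernel of
$\chi(P)e^{itP/h}$ is $O((h|t|)^{-1/2})$ for $0<|t|\leq t_0$. Taking the trace
gives $S(T)\ll(1+|T|)^{-1/2}$ for $|T|\leq t_0/h$.

The function $\Theta(T)=(1-h|T|/t_0)_+$ has non-negative Fourier transform, and
$S$ has non-negative coefficients. So for any $T_*$ we have
$$
\int\Theta(T-T_*)|S(T)|^2\d T\leq\int\Theta(T)|S(T)|^2\d T\ll\log(1/h).
$$
It remains to sum over $O(hY)$ values of $T_*$.
\end{proof}

The following is our main analytic estimate, and the only place where the
condition on $A''$ and $A'''$ is used.

\begin{lemma}\label{lem:moment}
Let $V$ be non-degenerate.
\begin{enumerate}
\item[(i)] Uniformly over all operators $B$ with $\|B\|\leq1$, and all intervals
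$I$ of length $h^{-2}$, we have
$$\int_I|S(T;B)|^{13/2}\d T\ll1.$$
\item[(ii)] If $1/h\ll Y\leq h^{-2}$, then
$$\int_{Y\leq|T|\leq2Y}|S(T)|^{13/2}\d T\ll(Yh^2)^{13/12}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S(T;B)=h\sum_\mu a_\mu e^{iT\mu}$, where $\mu$ runs over eigenvalues in a
bounded set and the coefficients $a_\mu\ll1$ are independent of $T$. In (ii) we
write $\tau=Yh^2$, so that $h\ll\tau\leq1$. By symmetry we may assume there that
$T>0$.

Let $\mathcal{C}$ consist of the critical values of $V$ and the zeros of the
functions $A''$. It is finite, by non-degeneracy and \eqref{eq:log}. We discard
the eigenvalues that are unmatched in Lemma \ref{lem:bs}, together with those
whose model value is within $h^{1/3}$ of $\mathcal{C}$. These contribute
$O(h^{1/3}\log(1/h))$ to the sum. Its $13/2$th power is $O(h^{2+1/12})$, which is
acceptable in both parts.

We sort the remaining model values into blocks. A block belongs to a single
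action, and lies in an interval of length $O(\delta)$ at distance $\asymp\delta$
from $\mathcal{C}$. Here $\delta$ runs over dyadic values in $[h^{1/3},1]$, and
there are $O(1)$ blocks for each $\delta$. Put $\ell=3+|\log\delta|$, and write
$X\lle X'$ for $|X|\leq\ell^{O(1)}X'$. We will show that for a single block the two
integrals are
\begin{equation}\label{eq:goal}
\lle\delta^2\qquad\text{and}\qquad\lle\delta\tau^{13/12},
\end{equation}
respectively. The lemma then follows from Minkowski's inequality.

The model values in a block are $f_m=E(hm)$ or $f_m=E(h(m+\frac12))$, with $m$ in
an interval of length $\lle\delta/h$. By \eqref{eq:log} and non-degeneracy, the
pair $(E',|E''|)$ has one of the orders of magnitude
$$
(1,1),\qquad(1,\delta),\qquad(\ell^{-1},\delta^{-1}\ell^{-3})
$$
throughout the block. Let $D(T)=h\sum e^{iTf_m}$, summed over the block or any
subinterval of it. The second derivative test gives
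\begin{equation}\label{eq:D1}
D(T)\lle h(\delta|T|)^{1/2}+(\delta|T|)^{-1/2}.
\end{equation}
When $h|T|$ is small we use instead the first derivative test and the trivial
bound. Hence, for all $T$,
\begin{equation}\label{eq:D2}
D(T)\lle\min\{\delta,|T|^{-1}\}+h(\delta|T|)^{1/2}+(h/\delta)^{1/2}.
\end{equation}

Now let $Z(T)=h\sum a_me^{iTf_m}$, with arbitrary $a_m\ll1$. We estimate its large
values by the Hal\'asz--Montgomery method \cite[Chapter 7]{mont}, combined with
Huxley's subdivision \cite{hux}. Let $\Omega$ be the set on which $|Z|\geq v$
within an interval of length $Y_1$. We may assume that $v\lle\delta$. Choose
$\varrho(T)$ of modulus $1$ with $\varrho Z=|Z|$. Cauchy's inequality gives
$$
v^2|\Omega|^2\lle\delta h\sum_m\Big|\int_\Omega\varrho(T)e^{iTf_m}\d T\Big|^2
\leq\delta\int_\Omega\int_\Omega|D(T-T')|\d T\d T'.
$$
By \eqref{eq:D2} it follows that
$$
v^2|\Omega|\lle\delta\log(2+\delta|\Omega|)
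+|\Omega|\big(h\delta^{3/2}Y_1^{1/2}+(h\delta)^{1/2}\big).
$$
For a large constant $C$, suppose that $v\geq v_0:=\ell^C(h\delta)^{1/4}$ and
$Y_1=\ell^{-C}v^4h^{-2}\delta^{-3}$. Then the last term can be absorbed on the
left, and so $\delta|\Omega|\lle(\delta/v)^{9/4}$. On an interval $I'$ of any
length $Y'$, the set where $|Z|\geq v$ therefore has measure
$$
\lle\delta^{5/4}v^{-9/4}\big(1+Y'h^2\delta^3v^{-4}\big)\qquad(v\geq v_0).
$$

For values below $v_0$ we use the mean square. The $f_m$ are spaced
$\gg h/\ell$ apart, so the usual mean value theorem for exponential sums
\cite[Chapter 7]{mont} gives $\int_{I'}|Z|^2\d T\lle Y'h\delta$ when $Y'\gg1/h$.
Summing over dyadic $v$ up to $M:=\sup_{I'}|Z|$, we conclude that
\begin{equation}\label{eq:LV}
\int_{I'}|Z|^{13/2}\d T\lle Y'(h\delta)^{17/8}+\delta^{5/4}M^{17/4}
+Y'h^2\delta^{17/4}M^{1/4}\qquad(Y'\gg1/h).
\end{equation}
Let $Y_0:=\delta^3h^{-2}\geq1/h$. The trivial bound $M\lle\delta$ yields
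\begin{equation}\label{eq:short}
\int_{I'}|Z|^{13/2}\d T\lle\delta^5\qquad(|I'|\leq Y_0).
\end{equation}

We next return to the eigenvalues. The one matched with $f_m$ is $f_m+\ve_m$,
where $\ve_m\ll1/Y_0$. If $T$ and $T_*$ lie in an interval of length $Y_0$, we
expand
$$
e^{iT\ve_m}=e^{iT_*\ve_m}\sum_{j\geq0}\Big(\frac{T-T_*}{Y_0}\Big)^j\frac{(iY_0\ve_m)^j}{j!}.
$$
Since the coefficients in \eqref{eq:short} are arbitrary, Minkowski's inequality
shows that \eqref{eq:short} remains true with $f_m+\ve_m$ in place of $f_m$. So
for $Y'\geq Y_0$ the integral of a block over an interval of length $Y'$ is
$\lle Y'h^2\delta^2$. This is the first bound in \eqref{eq:goal}. It also gives the
second when $\delta^3\leq\tau$, since then $\tau\delta^2\leq\delta\tau^{4/3}$.

Finally, consider (ii) with $\tau<\delta^3$, so that $Y<Y_0$. We compare the block
with $Z(T)=h\sum\chi(f_m)e^{iTf_m}$. Expand $e^{iT\ve_m}$ about $T_*=0$, and use
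$\chi(f_m+\ve_m)=\chi(f_m)+O(1/Y_0)$. The difference becomes a series of sums to
which \eqref{eq:short} applies, with coefficients of total size $O(Y/Y_0)$. Its
moment over $[Y,2Y]$ is therefore
$$
\lle(\tau/\delta^3)^{13/2}\delta^5\leq(\tau/\delta^3)^{4/3}\delta^5=\delta\tau^{4/3}.
$$
For $Z$ itself we use \eqref{eq:D1} and partial summation. Since $1/Y\ll\tau$,
these give $M\lle(\tau/\delta)^{1/2}\leq\tau^{1/3}$ on $[Y,2Y]$. Then
\eqref{eq:LV} is
$$
\lle\tau h^{1/8}\delta^{17/8}+\delta^{5/4}\tau^{17/12}+\delta^{17/4}\tau^{13/12}
\ll\delta\tau^{13/12}.
$$
This establishes \eqref{eq:goal}.
\end{proof}

\section{Counting eigenvalues on Liouville tori}\label{s:main}

We turn to the proof of Theorem \ref{main}. Up to and including \eqref{eq:I0}
we assume only that $g$ is a Liouville metric and $n\geq3$.

Recall that $\varphi=U^{(n-2)/4}$, and put $W:=\Delta\varphi/\varphi$, where
$\Delta$ is the flat Laplacian. For $v=\varphi u$ we have
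\begin{equation}\label{eq:conf}
\int|\nabla u|_g^2\d\!\vol_g=\int\big(|\nabla v|^2+W|v|^2\big)\d x,\qquad
\int|u|^2\d\!\vol_g=\int U|v|^2\d x.
\end{equation}
From now on we write
$$
V_j:=-U_j,\qquad P_j:=-h^2\partial_{x_j}^2+V_j,\qquad
P:=P_1+\cdots+P_n,\qquad H:=P+h^2W.
$$
Let $\mathcal{N}(s)$ be the number of eigenvalues of $H$ not exceeding $s$. By
\eqref{eq:conf} and the min-max principle, $N(\lambda)=\mathcal{N}(0)$. Clearly
$\mathcal{N}(s)\ll h^{-n}(1+|s|)^{n/2}$, and the same bound holds for $P$.

Fix an even Schwartz function $\rho\geq0$ of integral $1$, which is positive on
$[-1,1]$ and whose Fourier transform $\hat\rho$ is supported in $[-1,1]$. Put
$G(x):=\int_x^\infty\rho$. For
$$
h^{-4/3}\leq K\ll h^{-2},\qquad|s|\leq h^{7/6},
$$
we study the smoothed counting function
$$
\mathcal{N}^*(s):=\Tr G\big(K(H-s)\big).
$$
The smoothing is removed by the usual Tauberian argument.

\begin{lemma}\label{lem:taub}
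Suppose that $|h^n\mathcal{N}^*(s)-a-bs|\leq\eta$ for $|s|\leq h^{7/6}$, where $a$
and $b$ are independent of $s$ and $b\ll1$. Then
$$
h^n\mathcal{N}(s)=a+bs+O(\eta+1/K)\qquad(|s|\leq h^{7/6}/2),
$$
with an implied constant independent of $K$.
\end{lemma}

\begin{proof}
The function $G(x-1)-G(x)$ is non-negative, and is $\gg1$ on $[0,1]$. Hence any
interval $[s,s+1/K]\subset[-h^{7/6},h^{7/6}]$ contains
$$
\ll\mathcal{N}^*(s+1/K)-\mathcal{N}^*(s)\ll h^{-n}(\eta+1/K)
$$
eigenvalues of $H$. An eigenvalue $x$ contributes $O_l((1+K|x-s|)^{-l})$ to
$\mathcal{N}^*(s)-\mathcal{N}(s)$, for any $l$. We sum this over intervals of
length $1/K$. The eigenvalues outside $[-h^{7/6},h^{7/6}]$ are negligible, since
$Kh^{7/6}\geq h^{-1/6}$.
\end{proof}

The next result allows us to localise using the operators $P_j$, although they do
not commute with $H$.

\begin{lemma}\label{lem:loc}
Let $P\psi=\mu\psi$ with $\|\psi\|_2=1$. Suppose that $|s'|\leq1$ and
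$|\mu-s'|\gg1$. Then for every $l$ we have
$$
\big\langle G(K(H-s'))\psi,\psi\big\rangle=\mathbf{1}_{\mu<s'}+O_l\big(h^l(1+|\mu|)^{-l}\big).
$$
\end{lemma}

\begin{proof}
We have $(H-\mu)^l\psi=Q_l\psi$, where $Q_0=1$ and $Q_{l+1}=[P,Q_l]+h^2WQ_l$. By
induction $h^{-l}Q_l$ is a polynomial of degree at most $l$ in $h\nabla$, with
uniformly smooth coefficients. Elliptic regularity gives
$\|(H-\mu)^l\psi\|_2\ll h^l(1+|\mu|)^{l/2}$.

Now $|\mu-s'|\gg1+|\mu|$. So the spectral measure of $\psi$ with respect to $H$
gives mass $O(h^{2l}(1+|\mu|)^{-l})$ to the set $|x-\mu|\geq|\mu-s'|/2$. Off this
set we have $G(K(x-s'))=\mathbf{1}_{\mu<s'}+O((K(1+|\mu|))^{-l})$.
\end{proof}

Fix $\kappa>0$ with $2n\kappa<\min\{\frac12,\min U\}$. Choose a non-negative
$\chi_0\in C_c^\infty((-1,1))$ whose integer translates sum to $1$. For
$\mathbf{m}\in\ZZ^n$ put
$$
X_{\mathbf{m}}:=\prod_{j=1}^n\chi_0(P_j/\kappa-m_j).
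$$
These operators sum to the identity. Those with $\sum m_j\leq n$ vanish outside a
finite set of $\mathbf{m}$, which is independent of $h$. On the range of
$X_{\mathbf{m}}$ we have $P\leq-\kappa$ if $\sum m_j<-n$, and $P\geq\kappa$ if
$\sum m_j>n$. In the remaining cases $|P|\leq\frac12$ there. We compute traces in a
basis of joint eigenfunctions of the $P_j$, and apply Lemma \ref{lem:loc} with
$s'=s$ and with $s'=-1$. This gives
\begin{equation}\label{eq:dec}
h^n\mathcal{N}^*(s)=\sum_{\sum m_j<-n}h^n\Tr X_{\mathbf{m}}
+\sum_{|\sum m_j|\leq n}h^n\Tr\big(X_{\mathbf{m}}F(H)\big)+O(h^3),
\end{equation}
where $F(x):=G(K(x-s))-G(K(x+1))$. By Lemma \ref{lem:trace} with $T=0$, the first
sum is a quadratic polynomial in $h$, up to $O(h^3)$.

Fix a term $\mathcal{I}$ of the second sum, and write
$X=\prod\chi_j(P_j)$ for its operator $X_{\mathbf{m}}$. At least one $\chi_j$ is
supported in $(\max V_j,\infty)$, since otherwise
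$$
-2n\kappa\leq\sum_j\kappa(m_j-1)\leq\sum_j\max V_j=-\min U.
$$
We may assume that this holds for $j=1$. Let $S_j$ denote the sums of
\S\ref{s:sums} formed with $V_j$ and $\chi_j$. Then Lemma \ref{lem:point} applies
to $S_1$.

We have $F(x)=\int f(T)e^{iTx}\d T$, where
\begin{equation}\label{eq:f}
f(T):=\frac{\hat\rho(T/K)}{2\pi}\int_{-1}^se^{-iTx}\d x\ll\min\{1,|T|^{-1}\}.
\end{equation}
Note that $f$ is supported in $[-K,K]$. Put
$W(\alpha)=e^{i\alpha P/h^2}We^{-i\alpha P/h^2}$. The Dyson series
$$
e^{iTH}=\sum_{k\geq0}i^k\int_0^{Th^2}\!\int_0^{\alpha_k}\!\!\cdots\int_0^{\alpha_2}
W(\alpha_1)\cdots W(\alpha_k)\d\alpha_1\cdots\d\alpha_k\;e^{iTP}
$$
converges in norm, and $X$ has finite rank. So we may write
$$
\mathcal{I}=h^n\int f(T)\Tr(Xe^{iTH})\d T=\sum_{k\geq0}\mathcal{I}_k,
$$
where $\mathcal{I}_k$ comes from the $k$th term. We distinguish three cases.

\subsection{The case $k=0$}

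Here $\mathcal{I}_0=\int f(T)S_1(T)\cdots S_n(T)\d T$. By Lemma \ref{lem:point}(i)
and the rapid decay of $S_1^*$, replacing $S_1$ by $S_1^*$ introduces an error
$O(h^3+\mathcal{E})$, where
$$
\mathcal{E}:=\int_{c/h\leq|T|\leq K}|S_1(T)\cdots S_n(T)|\frac{\d T}{|T|}.
$$
In the resulting integral we expand $S_1^*$ in powers of $h^2$, and we expand
$S_2,\ldots,S_n$ by Lemma \ref{lem:trace}. We also use
$$
f(T)=\frac1{2\pi}\Big(\int_{-1}^0e^{-iTx}\d x+s\Big)+O\big((s^2+K^{-2})(1+|T|)^2\big).
$$
The decay of $S_1^*$ absorbs all powers of $T$. Hence
\begin{equation}\label{eq:I0}
\mathcal{I}_0=b_0+b_1h+b_2h^2+b_3s+O(h^{13/6}+\mathcal{E}),
\end{equation}
with constants $b_i$ that are independent of $h$, $s$ and $K$.

For the rest of this section we assume the hypotheses of Theorem \ref{main}, and
we take $K=Lh^{-2}$ with $L\geq1$ fixed. In particular $V_1$ is not constant. For
uniformly bounded functions $Z_1,\ldots,Z_n$ on a set $\mathfrak{m}\subset\RR$,
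H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_{\mathfrak{m}}|Z_1\cdots Z_n|\ll\sup_{\mathfrak{m}}|Z_1|^{1/2}
\Big(\int_{\mathfrak{m}}|Z_1|^{13/2}\Big)^{1/13}
\prod_{j=2}^7\Big(\int_{\mathfrak{m}}|Z_j|^{13/2}\Big)^{2/13}.
\end{equation}
This is where we use $n\geq7$.

We apply \eqref{eq:holder} to dyadic ranges $|T|\asymp Y$ in $\mathcal{E}$. Lemma
\ref{lem:point}(ii) gives $S_1\ll h^{1/6}$ throughout. We bound the moments by
Lemma \ref{lem:moment}(ii) when $Y\leq h^{-2}$, and by Lemma \ref{lem:moment}(i) in
the $O_L(1)$ remaining ranges. Thus
$$
\mathcal{E}\ll_Lh^{1/12}\sum_Yh^2(Yh^2)^{1/12}\ll_Lh^{2+1/12}.
$$

\subsection{The case $k=1$}

Write $W=\sum_{\mathbf{q}\in\ZZ^n}\hat W(\mathbf{q})e^{i\mathbf{q}\cdot x}$, where
$C_W:=\sum|\hat W(\mathbf{q})|<\infty$. Each exponential is a product of functions
of one variable. So every trace arising from the Dyson series is a combination of
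products $\prod_jS_j(T;B_j)$, with unitary $B_j$. For such operators,
\eqref{eq:holder} and Lemma \ref{lem:moment}(i) give
\begin{equation}\label{eq:dom}
\int_{\mathfrak{m}}\prod_{j=1}^n|S_j(T;B_j)|\d T\ll L\sup_{T\in\mathfrak{m}}|S_1(T;B_1)|^{1/2}\ll L
\qquad(\mathfrak{m}\subset[-K,K]),
\end{equation}
uniformly in the $B_j$.

Since $X$ commutes with $P$, the trace of $XW(\alpha)e^{iTP}$ does not depend on
$\alpha$. Hence
$$
h^{-2}\mathcal{I}_1=\sum_{\mathbf{q}}\hat W(\mathbf{q})\int iTf(T)\prod_{j=1}^nS_j(T;e^{iq_jx})\d T.
$$
By \eqref{eq:f}, the function $iTf(T)$ is bounded. It tends to $(e^{iT}-1)/2\pi$
as $h\to0$, uniformly in $s$ and locally uniformly in $T$.

Fix $\mathbf{q}$ and $T_0\geq1$. By Lemma \ref{lem:trace}, the integral over
$|T|\leq T_0$ has a limit, which is independent of $L$. By \eqref{eq:dom} and Lemma
\ref{lem:point}(ii), the rest of the integral is
$O_{L,\mathbf{q}}(T_0^{-1/2}+h^{1/12})$. Letting $T_0\to\infty$, we see that the
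whole integral has a limit independent of $L$. We may sum over $\mathbf{q}$ by
dominated convergence, in view of \eqref{eq:dom}. Therefore
$$
\mathcal{I}_1=b_4h^2+o(h^2),
$$
uniformly in $s$, where $b_4$ is independent of $L$.

\subsection{The case $k\geq2$}

We interchange the integrations over $T$ and over
$\boldsymbol{\alpha}=(\alpha_1,\ldots,\alpha_k)$. The latter runs over the set
$\Sigma_k$ of tuples of one sign with $|\alpha_1|\leq\cdots\leq|\alpha_k|\leq L$.
Given $\boldsymbol{\alpha}$ we have $|T|h^2\geq|\alpha_k|$, and so
$f(T)\ll h^2/|\alpha_k|$. It follows that
$$
h^{-2}\sum_{k\geq2}|\mathcal{I}_k|\ll\sum_{k\geq2}\sum_{\mathbf{q}_1,\ldots,\mathbf{q}_k}
|\hat W(\mathbf{q}_1)\cdots\hat W(\mathbf{q}_k)|
\int_{\Sigma_k}\frac{\mathcal{J}}{|\alpha_k|}\d\boldsymbol{\alpha},
$$
where
$$
\mathcal{J}:=\int_{|\alpha_k|h^{-2}\leq|T|\leq K}\prod_{j=1}^n|S_j(T;B_j)|\d T.
$$
Here $B_j=w_{1,j}(\alpha_1)\cdots w_{k,j}(\alpha_k)$, formed with $P_j$, and
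$w_{l,j}=e^{iq_{l,j}x}$. These operators are unitary and independent of $T$.

By \eqref{eq:dom} we have $\mathcal{J}\ll L$, uniformly in all parameters.
Furthermore
$$
\sum_{k\geq2}C_W^k\int_{\Sigma_k}\frac{\d\boldsymbol{\alpha}}{|\alpha_k|}
=\sum_{k\geq2}\frac{2C_W^kL^{k-1}}{(k-1)\,(k-1)!}<\infty.
$$
For fixed $k$, $\mathbf{q}_1,\ldots,\mathbf{q}_k$ and $\boldsymbol{\alpha}\neq\mathbf{0}$,
it follows from \eqref{eq:dom} and Lemma \ref{lem:point}(iii) that
$\mathcal{J}\to0$. Dominated convergence now gives
$\sum_{k\geq2}\mathcal{I}_k=o(h^2)$, uniformly in $s$.

\subsection{Conclusion}

On inserting the three cases into \eqref{eq:dec}, we find that
$$
h^n\mathcal{N}^*(s)=a_0+a_1h+a_2h^2+a_3s+o(h^2),
$$
uniformly for $|s|\leq h^{7/6}$. This holds for each fixed $L$, and the constants
$a_i$ do not depend on $L$. Lemma \ref{lem:taub} gives
$$
\limsup_{h\to0}h^{-2}\big|h^n\mathcal{N}(0)-a_0-a_1h-a_2h^2\big|\ll1/L,
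$$
with an implied constant independent of $L$. As $L$ is arbitrary, we have
$$
N(\lambda)=a_0\lambda^n+a_1\lambda^{n-1}+a_2\lambda^{n-2}+o(\lambda^{n-2}).
$$

To identify the constants we integrate against $2t\lambda e^{-t\lambda^2}\d\lambda$.
As $t\to0$ this yields
$$
\Tr e^{t\Delta_g}=\sum_{j=0}^2a_j\Gamma\Big(\frac{n-j}2+1\Big)t^{-(n-j)/2}+o(t^{1-n/2}).
$$
On the other hand, the heat trace expansion \cite{ms} states that
\begin{equation}\label{eq:heat}
\Tr e^{t\Delta_g}=(4\pi t)^{-n/2}\Big(\vol(\TT^n,g)+\frac t6\int_{\TT^n}\Scal_g\d\!\vol_g+O(t^2)\Big).
\end{equation}
Thus $a_0=c_n\vol(\TT^n,g)$, $a_1=0$ and $a_2=\frac{nc_n}{12}\int\Scal_g\d\!\vol_g$.
This proves Theorem \ref{main}.

\section{Degenerate metrics}\label{s:deg}

\begin{proof}[Proof of Theorem \ref{t:all}]
We run the argument of \S\ref{s:main} as far as \eqref{eq:I0}, with $W$ replaced
by $0$ and with $K=h^{-4/3}$. Then $\mathcal{I}=\mathcal{I}_0$. In $\mathcal{E}$ we
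bound $S_1$ by Lemma \ref{lem:point}(i). We bound $S_2S_3$ by Cauchy's inequality
and Lemma \ref{lem:square}, and any other factors trivially. Summing over dyadic
$Y\leq K$ gives
$$
\mathcal{E}\ll\sum_Y\frac1Y\cdot hY^{1/2}\cdot hY\log(1/h)\ll h^{4/3}\log(1/h).
$$
By \eqref{eq:dec}, \eqref{eq:I0} and Lemma \ref{lem:taub}, for $s=O(h^2)$ the
number of eigenvalues of $P$ up to $s$ is
$$
a_0\lambda^n+a_1\lambda^{n-1}+O(\lambda^{n-4/3}\log\lambda).
$$
By the min-max principle, $N(\lambda)$ lies between the counts for
$s=\pm h^2\|W\|_\infty$. So it satisfies the same formula, and \eqref{eq:heat}
shows as before that $a_0=c_n\vol(\TT^n,g)$ and $a_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:omega}]
Take $U_1=1$. For $j\geq2$ let $U_j$ be smooth and positive, with $U_j(x)=1-x^2$
for $|x|\leq\frac12$. Let $\phi_k$ be the normalised eigenfunction of
$-\partial_x^2+\lambda^2x^2$ on $\RR$ with eigenvalue $(2k+1)\lambda$. If
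$k\leq\lambda/100$, its turning points lie in $|x|\leq\frac16$. Hence $\phi_k$ and
$\phi_k'$ are exponentially small in $\lambda$ for $|x|\geq\frac14$. We cut
$\phi_k$ off to $|x|<\frac12$ and regard it as a function on $\TT$. Up to
exponentially small errors, the products
$e^{imx_1}\phi_{k_2}(x_2)\cdots\phi_{k_n}(x_n)$ are then orthonormal eigenfunctions
of $-\Delta-\lambda^2U$, with eigenvalues
$$
m^2+\lambda\sum_{j=2}^n(2k_j+1)-n\lambda^2.
$$

Let $\lambda=q^2$ and $m=ql$, for positive integers $q$ and $l$. The eigenvalue
vanishes when
$$
2(k_2+\cdots+k_n)=nq^2-l^2-(n-1).
$$
There are $\gg q$ values of $l$ for which the right-hand side is even and lies in
$[\lambda/100,\lambda/50]$. Each of them gives $\gg\lambda^{n-2}$ solutions. We
therefore have a space of dimension $\gg\lambda^{n-3/2}$ on which
$$
\|(-\Delta+W-\lambda^2U)v\|_2\ll\|v\|_2.
$$
By \eqref{eq:conf}, $-\Delta_g$ is unitarily equivalent to $U^{-1}(-\Delta+W)$ on
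$L^2(U\d x)$. So it has $\gg\lambda^{n-3/2}$ eigenvalues within $O(1)$ of
$\lambda^2$. The main term in Weyl's law changes by only $O(\lambda^{n-2})$ across
this interval, and the theorem follows.
\end{proof}

\end{document}
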